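# A short proof that every countable ordinal is a transfinite asymptotic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Zhu and Radul proved that for every countable ordinal $\xi$ there is a metric space whose transfinite asymptotic dimension and complementary-finite asymptotic dimension both equal $\xi$. We give a short proof whose only external input is Lebesgue's covering theorem.

## 1. Introduction

Radul [7] introduced the transfinite asymptotic dimension, trasdim, and constructed a space with trasdim equal to $\omega$. Wu and Zhu [9] introduced the complementary-finite asymptotic dimension, coasdim. The values $\omega+1$ [10], $\omega+k$ [11], $\omega\cdot2$ [8, 11] and $\omega\cdot2+1$ [12] were then realized in turn. The general result is due to Wu, Zhu and Radul [13].

**Theorem.** *For every countable ordinal $\xi$ there is a proper metric space $X$ with*
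$$\operatorname{trasdim}X=\operatorname{coasdim}X=\xi .$$

The proof in [13] is the only earlier one I know of. What is new here is a simpler proof. We keep the building blocks of [13], which are intersections of skeleta of cubical grids, and replace each of the three main parts of the argument.

1. **Indexing.** In [13] the blocks are indexed by recursively defined families $S_\xi$, whose analysis takes five lemmas and a proposition, together with results of Borst. We index them by the decreasing sequences of ordinals below $\xi$, which need no such analysis.

2. **Lower bound.** In [13] one builds a descending chain of $\varepsilon$-partitions and moves each one into the skeleton of a different grid. We observe instead that the complement of a block consists of cells small enough to be absorbed into a hypothetical cover. Lebesgue's theorem then applies directly.

3. **Upper bound.** The proof in [13] uses an inductive covering lemma from [11], the union theorem for coasdim from [9], and an auxiliary metric space. We use one pigeonhole argument and a count of the large terms in a decreasing sequence.

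The proof occupies Sections 3–6. An appendix, not needed for the theorem, shows that it also applies to the particular spaces of [13].

Several of the devices are standard. Decreasing sequences below $\xi$ form the usual tree of rank $\xi$. The merging step in Lemma 1 is a form of the saturated union of Bell and Dranishnikov [1]. Lemma 3 uses the familiar diagonally shifted grids. Lemma 5 and its proof come from [11] (see also [8]) and are included for completeness.

The one result we quote is classical.

**Lebesgue's covering theorem** ([6]; see [5, Theorem IV 2] or [3, Theorem 1.8.20]). *If a closed $d$-dimensional cube is covered by open sets, none of which meets two opposite faces, then some point lies in $d+1$ of the sets.*

The theorem is often stated for finite closed covers. The form above follows by taking a finite subcover and shrinking it to a closed cover.

## 2. Definitions

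Let $\mathbb N=\{1,2,\dots\}$. An **$r$-family** in a metric space is a family of subsets with uniformly bounded diameters, any two distinct members of which are at distance at least $r$. Intersecting the members of an $r$-family with a subspace gives an $r$-family in that subspace. Both invariants below extend Gromov's asymptotic dimension [4].

**The invariant trasdim.** Let $M$ be a collection of nonempty finite subsets of $\mathbb N$. For a finite set $\sigma\subseteq\mathbb N$, put
$$M^\sigma=\{\tau\neq\varnothing:\ \tau\cap\sigma=\varnothing,\ \tau\cup\sigma\in M\}.$$
Borst's rank [2] is defined inductively. We set $\operatorname{Ord}\varnothing=0$. For $M\ne\varnothing$, $\operatorname{Ord}M$ is the least ordinal $\alpha$ such that $\operatorname{Ord}M^{\{a\}}<\alpha$ for all $a\in\mathbb N$, or $\infty$ if there is none. An immediate induction shows that $M\subseteq M'$ implies $\operatorname{Ord}M\le\operatorname{Ord}M'$.

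For a metric space $X$, let $A(X)$ consist of the nonempty finite sets $\sigma\subseteq\mathbb N$ such that $X$ cannot be covered by families $\mathcal U_i$ $(i\in\sigma)$ with each $\mathcal U_i$ an $i$-family. Write $\rho(\sigma)=\operatorname{Ord}A(X)^\sigma$. Then
$$\operatorname{trasdim}X=\operatorname{Ord}A(X)=\rho(\varnothing).$$
By the definition of Ord,
$$
\rho(\sigma)=
\begin{cases}
0&\text{if }A(X)^\sigma=\varnothing,\\[2pt]
\sup_{a\notin\sigma}\big(\rho(\sigma\cup\{a\})+1\big)&\text{otherwise.}
\end{cases}
\tag{1}
$$
Here $\infty$ exceeds every ordinal, and $\infty+1=\infty$.

**The invariant coasdim.** The letters $\lambda,\mu$ always denote limit ordinals or $0$, and $n,m$ denote nonnegative integers. Put $\operatorname{coasdim}\varnothing=-1$. Inductively, $\operatorname{coasdim}X\le\lambda+n$ means that for every $r>0$ there are $r$-families $\mathcal U_0,\dots,\mathcal U_n$ in $X$ such that the part of $X$ they leave uncovered has coasdim less than $\lambda$. For $\lambda=0$ this says that they cover $X$. For nonempty $X$, $\operatorname{coasdim}X$ is the least ordinal $\lambda+n$ with this property, or $\infty$ if there is none.

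## 3. The space

Let $E$ be the space of finitely supported real sequences with the supremum metric. Identify $\mathbb R^d$ with the span of the first $d$ coordinates. For $x\in E$ and $q\in\mathbb N$, let
$$\nu_q(x)=\#\{i: x_i\notin q\mathbb Z\}.$$
Note that
$$q\mid q'\quad\Longrightarrow\quad \nu_q(x)\le\nu_{q'}(x).\tag{2}$$
For positive integers $q_1\mid q_2\mid\dots\mid q_d$, define the **block**
$$B(q_1,\dots,q_d)=\{x\in[q_d,\infty)^d:\ \nu_{q_p}(x)<p\ \text{ for }p=1,\dots,d\}.$$
The restriction to $[q_d,\infty)^d$ serves only to make our space proper.

Fix a countable ordinal $\xi$ and an injection $e:\{\alpha:\alpha<\xi\}\to\mathbb N$. A **chain** is a finite, possibly empty, sequence $s=(\alpha_1,\dots,\alpha_d)$ of ordinals with $\xi>\alpha_1>\dots>\alpha_d$. For a nonempty chain $s$, put
$$q_p=2^{\,e(\alpha_1)+\dots+e(\alpha_p)}\quad(1\le p\le d),\qquad B_s=B(q_1,\dots,q_d).$$
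Put $B_\varnothing=\{0\}$. Our space is
$$X=\bigcup_{s\text{ a chain}}B_s\ \subseteq E .$$

The condition for $p=1$ gives $B_s\subseteq\mathbb Z^d$. For nonempty $s$, the ball of radius $R$ about $0$ meets $B_s$ only if $q_d\le R$. Since $e$ is injective, this holds for only finitely many chains. Hence bounded subsets of $X$ are finite, and $X$ is proper.

## 4. The lower bound

**Lemma 1.** *The block $B=B(q_1,\dots,q_d)$ cannot be covered by families $\mathcal U_1,\dots,\mathcal U_d$, where each $\mathcal U_p$ is a $4q_p$-family in $B$.*

*Proof.* We work in $\mathbb R^d$. A *$p$-cell* is a relatively open $p$-dimensional face of the grid of mesh $q_p$. That is, it is a product, in any order, of $p$ intervals of the form $(jq_p,(j+1)q_p)$ with $j\in\mathbb Z$, and $d-p$ points of $q_p\mathbb Z$. The $p$-cells have diameter $q_p$ and partition the set $\{x:\nu_{q_p}(x)=p\}$.

*Every $x\in[q_d,\infty)^d\setminus B$ lies in a $p$-cell for some $p\in\{1,\dots,d\}$.* Indeed, take the largest $p$ with $\nu_{q_p}(x)\ge p$. If $p=d$, equality is automatic. If $p<d$, then (2) and maximality give $\nu_{q_p}(x)\le\nu_{q_{p+1}}(x)\le p$, so equality holds again.

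Suppose the families $\mathcal U_p$ exist. Fix $p$ and write $q=q_p$. We absorb the $p$-cells into $\mathcal U_p$.

For a $p$-cell $C$, let $C^*$ be the union of the other $p$-cells, and put
$$V_C=\big\{x\in\mathbb R^d:\ \operatorname{dist}(x,C)<\min\big(q/2,\ \operatorname{dist}(x,C^*)\big)\big\}.$$
The sets $V_C$ are open and pairwise disjoint, and have diameter at most $2q$. Moreover $C\subseteq V_C$, because the $p$-cells form a locally finite family and none meets the closure of another.

The open $q/2$-neighbourhoods of the members of $\mathcal U_p$ are at least $3q$ apart, so each $V_C$ meets at most one of them. Enlarge each neighbourhood by adding all the sets $V_C$ that meet it, and keep the remaining sets $V_C$ as separate members. This gives a uniformly bounded family $\mathcal W_p$ of pairwise disjoint open sets that covers $\bigcup\mathcal U_p$ and all the $p$-cells.

Together, $\mathcal W_1,\dots,\mathcal W_d$ form a uniformly bounded open cover of $[q_d,\infty)^d$ in which no point lies in more than $d$ sets. On a sufficiently large cube this contradicts Lebesgue's theorem. ∎

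**Proposition 2.** $\operatorname{trasdim}X\ge\xi$.

*Proof.* For a chain $s=(\alpha_1,\dots,\alpha_d)$, let $\sigma_s=\{4q_1,\dots,4q_d\}$. These $d$ numbers are distinct, so Lemma 1 gives $\sigma_s\in A(X)$ whenever $s$ is nonempty.

Put $\alpha_0=\xi$. We prove $\rho(\sigma_s)\ge\alpha_d$ for all chains $s$, by induction on $\alpha_d$. There is nothing to prove if $\alpha_d=0$. Otherwise take any $\alpha<\alpha_d$ and let $t=(\alpha_1,\dots,\alpha_d,\alpha)$. The set $\sigma_t$ belongs to $A(X)$ and is obtained from $\sigma_s$ by adding one element. By (1) and induction,
$$\rho(\sigma_s)\ge\rho(\sigma_t)+1\ge\alpha+1 .$$
Since $\alpha<\alpha_d$ was arbitrary, $\rho(\sigma_s)\ge\alpha_d$. The empty chain gives $\rho(\varnothing)\ge\xi$. ∎

## 5. The upper bound

**Lemma 3.** *If $q>(n+1)r$, then $\{x\in E:\nu_q(x)\le n\}$ is covered by $r$-families $\mathcal U_0,\dots,\mathcal U_n$ in $E$.*

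*Proof.* For $j=0,\dots,n$, let $G_j=(jr,(j+1)r)+q\mathbb Z$. The components of $\mathbb R\setminus G_j$ are intervals of length less than $q$, any two of which are at least $r$ apart. Hence the sets $E\cap\prod_i I_i$, where each $I_i$ is such a component, form an $r$-family $\mathcal U_j$. It covers all points that have no coordinate in $G_j$.

The $n+1$ sets $G_j$ are pairwise disjoint and miss $q\mathbb Z$. So if $\nu_q(x)\le n$, some $G_j$ contains no coordinate of $x$. ∎

**Proposition 4.** $\operatorname{coasdim}X\le\xi$.

*Proof.* For $\lambda\le\xi$ and $n\ge0$, let $X(\lambda,n)$ be the union of the blocks $B_s$ for which $s$ has at most $n$ terms $\ge\lambda$. If $\xi=\lambda+n$, then $X=X(\lambda,n)$. It therefore suffices to prove that
$$Z\subseteq X(\lambda,n)\quad\Longrightarrow\quad\operatorname{coasdim}Z\le\lambda+n .$$
We use induction on $\lambda$, for all $n$ and $Z$ at once.

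Given $r>0$, choose $k\in\mathbb N$ with $2^k>(n+1)r$. Restrict to $Z$ the families of Lemma 3 for $q=2^k$, and let $Z'$ be the part of $Z$ they leave uncovered. We must show that $\operatorname{coasdim}Z'<\lambda$, and we may assume $Z'\neq\varnothing$.

Let $x\in Z'$, so that $\nu_{2^k}(x)>n$. Choose a chain $s=(\alpha_1,\dots,\alpha_d)$ with at most $n$ terms $\ge\lambda$ such that $x\in B_s$. Then $d>n$ because $x\in\mathbb R^d$, and $\nu_{q_{n+1}}(x)\le n$ by the definition of $B_s$. By (2), $2^k$ does not divide $q_{n+1}$. Hence $\alpha_{n+1}$ belongs to the finite set
$$F=\{\alpha<\lambda:\ e(\alpha)<k\},$$
which does not depend on $x$.

In particular $F\neq\varnothing$, so $\lambda$ is a nonzero limit ordinal. Write $\max F=\mu+m$, and note that $\mu<\lambda$. The terms of $s$ that are $\ge\mu$ are among
$$\alpha_1,\dots,\alpha_n,\quad \mu,\ \mu+1,\ \dots,\ \mu+m .$$
Thus $Z'\subseteq X(\mu,n+m+1)$. By induction, $\operatorname{coasdim}Z'\le\mu+n+m+1<\lambda$. ∎

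## 6. End of the proof

**Lemma 5** ([11]). *For any metric space $Y$, if $\operatorname{coasdim}Y\le\lambda+n$, then $\operatorname{trasdim}Y\le\lambda+n$.*

*Proof.* We use induction on $\lambda$, with $\rho$ now referring to $Y$. Let $\tau\subseteq\mathbb N$ have $n+1$ elements. Take the $n+1$ families given by the hypothesis for $r=\max\tau$, and index them by $\tau$. Let $Z$ be the part of $Y$ they leave uncovered. Adding these families to a cover of $Z$ gives a cover of $Y$, so $A(Y)^\tau\subseteq A(Z)$.

If $\lambda>0$, induction gives $\rho(\tau)\le\operatorname{trasdim}Z<\lambda$ for every such $\tau$. If $\lambda=0$, then $Z$ is always empty, so no member of $A(Y)$ has more than $n$ elements. In both cases, (1) gives $\rho(\sigma)\le\lambda$ whenever $|\sigma|=n$. Applying (1) another $n$ times gives $\rho(\varnothing)\le\lambda+n$. ∎

The space $X$ is nonempty and proper. Proposition 2, Lemma 5 and Proposition 4 give
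$$\xi\le\operatorname{trasdim}X\le\operatorname{coasdim}X\le\xi ,$$
which proves the theorem. ∎

## Appendix. The original spaces

The same argument computes both invariants for the spaces $X_\xi$ $(\xi\ge1)$ of [13], using only their definition.

In [13], an increasing sequence $\lambda[l]=\zeta_l(\lambda)+l$ with supremum $\lambda$ is fixed for each countable limit ordinal $\lambda>0$. Put
$$P(0,k)=\varnothing,\qquad P(\beta+1,k)=\{\beta\},\qquad P(\lambda,k)=\{\lambda[1],\dots,\lambda[k]\}.$$
Read one element at a time, the recursive definition of $S_\xi$ says the following. A nonempty set $\sigma=\{k_1<\dots<k_d\}$ belongs to $S_\xi$ exactly when it admits a chain $(\alpha_1,\dots,\alpha_d)$ with $\alpha_p\in P(\alpha_{p-1},k_p)$ for all $p$, where $\alpha_0=\xi$.

The space $X_\xi$ is the disjoint union, over $\sigma\in S_\xi$, of the blocks with $q_p=2^{k_p}$, taken in $\mathbb R^d$ rather than in $[q_d,\infty)^d$. The distance between points $x,y$ in different blocks $\sigma,\tau$ is
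$$\max\{\|x-y\|_\infty,\ 2^{2+\max\sigma},\ 2^{2+\max\tau}\}.$$

*Lower bound.* These blocks contain ours, so Lemma 1 applies to them. If $\alpha<\alpha_d$, then for all sufficiently large $k_{d+1}$ the set $P(\alpha_d,k_{d+1})$ contains an ordinal $\alpha_{d+1}$ with $\alpha\le\alpha_{d+1}<\alpha_d$. With this extension in place of $t$, the induction in Proposition 2 gives $\rho(\{4q_1,\dots,4q_d\})\ge\alpha_d$. The case $d=0$ is $\operatorname{trasdim}X_\xi\ge\xi$.

*Upper bound.* Fix one admissible chain for each $\sigma\in S_\xi$. Apart from the inequalities $\nu_{q_p}(x)<p$, the proof of Proposition 4 uses only two facts, and both still hold.

- Only finitely many ordinals occur as $\alpha_{n+1}$ when $q_{n+1}<2^k$. Indeed, in that case $k_1,\dots,k_{n+1}<k$, and every set $P(\beta,j)$ is finite.
- If $2^k>(n+1)r$, the points with $\nu_{2^k}\le n$ are covered by $n+1$ $r$-families. To obtain them, pull back the families of Lemma 3 under the natural map $X_\xi\to E$. Then split each member into its intersections with the blocks, treating all blocks with $2^{2+\max\sigma}<r$ as one block. Within each family, the resulting sets are at least $r$ apart and have diameter at most $2^k$.

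Thus $\operatorname{coasdim}X_\xi\le\xi$, and Lemma 5 gives $\operatorname{trasdim}X_\xi=\operatorname{coasdim}X_\xi=\xi$.

## References

1. G. Bell and A. Dranishnikov, *Asymptotic dimension*, Topology Appl. 155 (2008), 1265–1296.
2. P. Borst, *Classification of weakly infinite-dimensional spaces*, Fund. Math. 130 (1988), 1–25.
3. R. Engelking, *Theory of Dimensions: Finite and Infinite*, Heldermann, 1995.
4. M. Gromov, *Asymptotic invariants of infinite groups*, in: Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.
5. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton Univ. Press, 1941.
6. H. Lebesgue, *Sur les correspondances entre les points de deux espaces*, Fund. Math. 2 (1921), 256–285.
7. T. Radul, *On transfinite extension of asymptotic dimension*, Topology Appl. 157 (2010), 2292–2296.
8. T. Radul, *A metric space with transfinite asymptotic dimension $2\omega$*, arXiv:2002.01928.
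9. Y. Wu and J. Zhu, *Classification of metric spaces with infinite asymptotic dimension*, Topology Appl. 238 (2018), 90–101.
10. Y. Wu and J. Zhu, *A metric space with its transfinite asymptotic dimension $\omega+1$*, Topology Appl. (2020), 107115; arXiv:1908.00434.
11. Y. Wu and J. Zhu, *Examples of metric spaces with asymptotic property C*, arXiv:1912.02103.
12. Y. Wu and J. Zhu, *A metric space with transfinite asymptotic dimension $2\omega+1$*, arXiv:2003.12360.
13. Y. Wu, J. Zhu and T. Radul, *On metric spaces with given transfinite asymptotic dimensions*, arXiv:2007.07416.
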